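\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{exs}{Examples}
\newtheorem{rmk}{Remark}

\title[Chains of elliptic spaces]{Rational ellipticity of manifolds
dominated by chains of elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed simply connected manifold is rationally elliptic
if its fundamental class is carried by chains of rationally elliptic
spaces, for instance spheres, which move in locally trivial families.
No group action, metric or complex structure is assumed. We give
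applications to rational and pseudoholomorphic curves.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to prove the criterion below and to draw some
consequences from it.

\begin{thm}\label{thm:main}
A closed simply connected manifold which is dominated by chains
from a collection of elliptic families is rationally elliptic.
\end{thm}

A closed simply connected $n$-manifold $M$ is \emph{rationally elliptic}
if $\pi_*(M)\otimes\Q$ is finite-dimensional. Its Euler characteristic
is then nonnegative and the sum of its Betti numbers is at most $2^n$
(see~\cite[\S32]{FHT}). A \emph{family} on $M$ is a pair of submersions
\[ M\stackrel{e}{\longleftarrow}I\stackrel{\pi}{\longrightarrow}Q \]
of closed connected manifolds. Both are fibre bundles. The
\emph{members} of the family are the restrictions of $e$ to the fibres
of $\pi$, and $e^{-1}(x)$ parametrizes the members through $x$. The
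family is \emph{elliptic} if the fibre of $\pi$ is simply connected and
rationally elliptic, and $\pi_1(Q)$ acts trivially on its real
cohomology. This holds if $\pi$ is an oriented bundle of spheres of
dimension at least two.

Fix $x_0\in M$. Given families $(e_l,\pi_l)$, $1\leq l\leq k$, with
repetitions allowed, the sequences $(z_1,z_1',\ldots,z_k,z_k')$ with
$z_l,z_l'\in I_l$ and
\[ e_1(z_1)=x_0,\qquad \pi_l(z_l)=\pi_l(z_l'),\qquad
   e_l(z_l')=e_{l+1}(z_{l+1}) \]
form a closed manifold $B$. The \emph{chain map} $f:B\to M$ sends such
a sequence to $e_k(z_k')$. We say that $M$ is \emph{dominated by chains}
if some chain map is surjective on $H_n(\,\cdot\,;\R)$.

Bott and Samelson~\cite{BS} used chains of orbits to describe the
homology of flag manifolds, and Thorbergsson~\cite{Th} used chains of
curvature spheres for compact proper Dupin hypersurfaces. Grove and
Halperin~\cite{GH} proved that these hypersurfaces have
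finite-dimensional rational homotopy, by analyzing double mapping
cylinders of sphere fibrations. In that situation exactly one member of
each family passes through each point. In algebraic geometry the members
through a point form a manifold about which little is known in advance.
Proper families of rational curves with submersive evaluation map,
called beautiful in~\cite{OSW}, arise from the conjecture of Campana and
Peternell~\cite{CP}. They also arise from Pandharipande's question
whether a rationally connected projective manifold on which all rational
curves are free is homogeneous. Pandharipande~\cite{Pan} treated
complete intersections. The recent preprint~\cite{Conv} gives an
affirmative answer in general, by way of beautiful families on manifolds
of Picard number one. Ellipticity is then a consequence of homogeneity.

These results leave open whether ellipticity follows from the families
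alone, without an ambient sphere or an algebraic structure.
Theorem~\ref{thm:main} shows that it does. We have not found the
question formulated in print. The point is that nothing is assumed about
the fibre of $e$. It may have infinite-dimensional rational homotopy,
so the exact sequences of the two fibrations give no bound. For
spheres of even dimension the hypothesis can be read off from
cohomology; here $\pi_!$ denotes integration along the fibre.

\begin{thm}\label{thm:radon}
Let $(e_j,\pi_j)$ be families on a closed simply connected manifold $M$
such that each $\pi_j$ is an oriented bundle of spheres of positive even
dimension. Suppose that $H^*(I_j;\R)$ restricts onto the cohomology of
the fibre of $e_j$, and that no nonzero class in $H^{>0}(M;\R)$ is
annihilated by all the operators $\pi_{j!}e_j^*$. Then $M$ is rationally
elliptic.
\end{thm}

\begin{thm}\label{thm:proj}
Let $X$ be a complex projective manifold with finitely many algebraic
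families $(e_j,\pi_j)$ whose members are rational curves. If any two
points of $X$ are joined by a chain of members, then $X$ is rationally
elliptic.
\end{thm}

The Picard number in Theorem~\ref{thm:proj} is arbitrary, and $X$ need
not be homogeneous, as Kanemitsu's sevenfold with two
$\CC P^2$-fibrations shows~\cite{Kan}. The next result extends
Pandharipande's theorem on complete intersections to structures which
are not integrable.

\begin{thm}\label{thm:sympl}
Let $X\subset\CC P^N$ be a smooth Fano complete intersection of
dimension at least three and index at least two, which is neither a
linear space nor a quadric. For every almost complex structure $J$ tamed
by the Fubini--Study form, some $J$-holomorphic sphere in the class of a
line is not free.
\end{thm}

Here a $J$-holomorphic sphere $u$ is \emph{free} if, for every
$z\in S^2$, the linearized Cauchy--Riemann operator at $u$ is surjective
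when restricted to the sections vanishing at $z$.

We do not settle the related question whether every compact simply
connected taut submanifold of Euclidean space (equivalently,
by~\cite{Wie}, every such Dupin submanifold) is rationally elliptic.
Where principal curvatures collide, the curvature spheres need not form
a family in our sense.

\section{Preliminary material}

This section reduces Theorem~\ref{thm:main} to a statement about
derivations. Coefficients are real, \emph{algebra} means graded
commutative differential algebra, and the Koszul sign rule is
understood. Let $M$ be a closed simply connected $n$-manifold and let
\[ \rho:R=\Lambda V\longrightarrow\Omega(M) \]
be its minimal Sullivan model, so that $\dim V^i$ is the rank of
$\pi_i(M)$. We use the lifting properties of $R$ without further comment
(see~\cite[\S12]{FHT}). A morphism defined on $R$ lifts through a
surjective quasi-isomorphism, and lifts up to homotopy through an
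arbitrary one. Homotopies lift through surjective morphisms.

For a differential $R$-module $K$, let $\Der(R,K)$ be the complex of
derivations $\theta:R\to K$, with differential
$\theta\mapsto[d,\theta]$. It equals $\Hom_R(R\otimes V,K)$, where
$R\otimes V$ is the semifree module of K\"ahler differentials. Hence
$\Der(R,\,\cdot\,)$ preserves quasi-isomorphisms.

Suppose that $K$ vanishes in negative degrees. A derivation of degree at
most $-i$ then vanishes on $\Lambda V^{<i}$, which contains $dV^i$ by
minimality. It follows that a closed derivation of degree $-i$ restricts
to a linear map $V^i\to H^0(K)$, and that an exact one restricts to
zero. We call this map the \emph{leading term} of the derivation.

Let $A$ be a nonnegatively graded algebra with $H^0(A)=\R$. A morphism
$R\to A$ is called \emph{$i$-full} if every linear form on $V^i$ is the
leading term of a closed element of $\Der(R,A)$. A smooth map
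$f:B\to M$, with $B$ connected, is $i$-full if $f^*\rho$ is. In
topological terms, this says that for every map $S^i\to M$ the induced
map on $B\vee S^i$ extends rationally to $B\times S^i$.

The linear forms which are leading terms of closed derivations
$R\to R$ make up the Gottlieb space of $R$. By a theorem of F\'elix and
Halperin, its dimension is at most the Lusternik--Schnirelmann category
of $M$. In particular:

\begin{prop}[\cite{FH}, {\cite[Proposition~29.8]{FHT}}]\label{prop:gottlieb}
If the identity of $R$ is $i$-full for all sufficiently large $i$, then
$M$ is rationally elliptic.
\end{prop}

The domination hypothesis enters only through the following lemma.

\begin{lem}\label{lem:transfer}
If $f:B\to M$ is $i$-full and surjective on $H_n$, then the identity of
$R$ is $i$-full.
\end{lem}

\begin{proof}
Let $K$ be the dual of the $\Omega(M)$-module $\Omega(M)$, graded by
$K^j=\Hom(\Omega^{n-j}(M),\R)$. It vanishes in negative degrees. Choose
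a smooth real cycle $z$ in $B$ with $f_*[z]=[M]$, and define a morphism
of differential modules $\tau:\Omega(B)\to K$ by
\[ \tau(\beta)(\alpha)=\int_z\beta\wedge f^*\alpha. \]
By Poincar\'e duality, $\tau f^*\rho:R\to K$ is a quasi-isomorphism.
If $\theta\in\Der(R,\Omega(B))$ is closed with leading term $\varphi$,
then $\tau\theta$ has leading term $\varphi\cdot\tau(1)$. Its class
comes from a closed element of $\Der(R,R)$, whose leading term must be
$\varphi$ because $\tau(1)\neq0$.
\end{proof}

Chain maps are built one link at a time, starting from the inclusion of
$x_0$. Given $f:B\to M$ and a family $(e,\pi)$, put
\begin{equation}\label{eq:link}
 B'=B\times_MI,\qquad B''=B'\times_QI,\qquad f''(b,z,z')=e(z').
\end{equation}
The fibres of $e$ are connected since $M$ is simply connected. Thus $B'$
and $B''$ are connected if $B$ is connected and the family is elliptic.

\begin{exs}
(i) Let $M$ be a compact proper Dupin hypersurface with all
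multiplicities at least two. Each curvature foliation is a sphere bundle
$M\to Q_j$, and gives an elliptic family with $e$ the identity. The
cycle attached in~\cite{Th} to the maximum of a distance function is a
chain map of odd degree. Theorem~\ref{thm:main} therefore recovers the
ellipticity proved in~\cite{GH} in this case.

(ii) It is not enough that any two points be joined by a chain. The
geodesic spheres of a fixed small radius have that property in every
closed simply connected Riemannian manifold of dimension at least three,
and they form an elliptic family.

(iii) The map $e$ must be a submersion. The lines on a smooth cubic
threefold form a $2$-sphere bundle over a closed manifold, and chains of
them carry the fundamental class. The threefold is not rationally
elliptic (see section~\ref{sec:ci}).
\end{exs}

\begin{rmk}\label{rmk:full}
\begin{enumerate}
\item[(a)] The inclusion of a point is $i$-full for all $i$, since every
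derivation $R\to\R$ is closed by minimality.
\item[(b)] If $R\to A$ is $i$-full, so is its composite with a morphism
$A\to A'$. The converse holds if $A\to A'$ is a quasi-isomorphism.
\item[(c)] Fullness is a homotopy invariant. This follows from (b),
applied to the two evaluations $A\otimes\Lambda(t,dt)\to A$.
\end{enumerate}
\end{rmk}

\section{The proofs}

We shall show that adding a link preserves $i$-fullness for large $i$.
The algebraic content of this step is isolated in
Lemma~\ref{lem:key}. After proving Theorem~\ref{thm:main}, we take up
the three special cases in turn.

By a \emph{filtration of length $N$} on an algebra $G$ we mean a chain of
differential ideals $G=F^0G\supset\cdots\supset F^{N+1}G=0$ with
$F^kG\cdot F^lG\subset F^{k+l}G$. Filtrations of length $N$ on
differential $G$-modules are defined in the same way. We write
$\gr^k=F^k/F^{k+1}$. The lemma rests on the fact that a graded algebra
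has a resolution of finite type in any bounded range of weights, a
principle familiar from derived deformation theory (compare~\cite{CFK}).

\begin{lem}\label{lem:key}
Let $G$ be an algebra over $R$ with a filtration of length $N$. Suppose
that $R\to G/F^1G$ is an isomorphism and that
\[ \dim\Tor^R(\gr^kG,\R)<\infty\qquad(1\leq k\leq N). \]
Let $\gamma:R\to G$ be a morphism congruent modulo $F^1G$ to the
structure morphism. Then there is an integer $i_0$ with the following
property.

Let $K$ be a differential $G$-module with a filtration of length $N$,
concentrated in finitely many nonnegative degrees. Write $K_\gamma$ for
$K$ viewed as an $R$-module through $\gamma$. For every closed
$\theta\in\Der(R,K)$ of degree $-i$, where $i\geq i_0$, there is a
closed $\Theta\in\Der(R,K_\gamma)$ of degree $-i$ which is congruent to
$\theta$ modulo $F^1K$.
\end{lem}

\begin{proof}
\emph{Step 1: a filtered resolution.} We construct a $\Z$-graded vector
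space $U=U(1)\oplus\cdots\oplus U(N)$, where $U(k)$ is given
\emph{weight} $k$, and a differential on
\[ S=(R\otimes\Lambda U)/(\text{monomials of weight}>N) \]
extending that of $R$. The differential will preserve the span $F^kS$ of
the monomials of weight at least $k$. We also construct a surjective
morphism $S\to G$ over $R$ which restricts to quasi-isomorphisms
$F^kS\to F^kG$.

The generators are adjoined in stages. At stage zero, take closed
generators of weight $k$ mapping to representatives of a basis of
$H(F^kG)$, for $1\leq k\leq N$. For each element $a$ of a homogeneous
basis of $F^1G$, take also a pair $u,du$ of weight one mapping to
$a,da$. At each later stage, choose cocycles $z$ representing a basis of
the kernel of $H(F^kS)\to H(F^kG)$, for the algebra constructed so far.
For each of them adjoin a generator $u$ of weight $k$ with $du=z$, and
map $u$ to a primitive in $F^kG$ of the image of $z$. The union of the
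stages has the required properties. In particular, $S\to G$ and all the
maps $\gr^kS\to\gr^kG$ are quasi-isomorphisms.

\smallskip
\emph{Step 2: finiteness in each weight.} Filter $\gr^kS$ by the number
of factors from $U$. The first quotient is a differential $R$-module
$L_k=R\otimes U(k)$, which is semifree by construction. Each of the
other quotients is a finite sum of direct summands of modules
\[ L_{k_1}\otimes_R\cdots\otimes_RL_{k_s},\qquad
   s\geq2,\quad k_1+\cdots+k_s=k. \]
It follows that $\gr^kS\otimes_R\R$ computes $\Tor^R(\gr^kG,\R)$, so its
cohomology is finite-dimensional. Regard $U(k)=L_k\otimes_R\R$ as a
complex. By induction on $k$ and the K\"unneth formula, the quotients
with $s\geq2$ have finite-dimensional cohomology after tensoring with
$\R$. Hence $H(U(k))$ is finite-dimensional too. Choose $c$ such that
$H^j(U(k))=0$ for all $j>c$ and all $k$, and put $i_0=c+2$.

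\smallskip
\emph{Step 3: vanishing of the obstructions.} View $K$ as an $S$-module.
Let $D$ be the complex of derivations $S\to K$ which vanish on $R$ and
preserve the filtrations. As a graded vector space,
\[ D=\bigoplus_{k=1}^N\Hom(U(k),F^kK). \]
We claim that $H^j(D)=0$ for $j<-c$.

Filter $D$ by the subcomplexes of derivations which raise the filtration
by at least $p$. Filter each quotient by the subcomplexes of derivations
which vanish on $U(1),\ldots,U(k-1)$. These filtrations are finite, and
the resulting quotients are the complexes $\Hom_R(L_k,\gr^{k+p}K)$.
Finally, filter $\gr^{k+p}K$ by the submodules of elements of degree at
least $m$. This filtration is finite as well. Its quotients are vector
spaces $T$, each concentrated in one degree $m\geq0$, on which $R$ acts
through its augmentation. For such a $T$,
\[ H(\Hom_R(L_k,T))=\Hom(H(U(k)),T) \]
vanishes in degrees below $m-c$. The claim follows.

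\smallskip
\emph{Step 4: conclusion.} Extend $\theta$ to a derivation
$\theta_0:S\to K$ by setting $\theta_0(U)=0$. It preserves the
filtrations. Since $\theta$ is closed, $[d,\theta_0]$ is a cocycle in
$D$, of degree $1-i<-c$. By Step~3 it equals $[d,\eta]$ for some
$\eta\in D$. Thus $\tilde\theta=\theta_0-\eta$ is a closed extension of
$\theta$ which preserves the filtrations.

Lift $\gamma$ to a morphism $\tilde\gamma:R\to S$, and put
$\Theta=\tilde\theta\tilde\gamma$. This is a closed element of
$\Der(R,K_\gamma)$. Since $S/F^1S=R=G/F^1G$, we have
$\tilde\gamma(a)-a\in F^1S$ for all $a\in R$. Hence
$\Theta(a)-\theta(a)\in F^1K$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop:link}
For every elliptic family on $M$ there is an integer $i_0$ such that, if
$i\geq i_0$ and $f:B\to M$ is $i$-full, then the map $f'':B''\to M$
of~\eqref{eq:link} is $i$-full.
\end{prop}

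\begin{proof}
Let $Y=I\times_QI$, with projections $p_1,p_2$ and diagonal $s:I\to Y$.
Put $g=ep_2$, so that $gs=e$. Let $C=\Omega(I)$, an algebra over $R$
through $e^*\rho$.

The bundle $p_1$ is a pullback of $\pi$, so $\pi_1(I)$ acts trivially on
the cohomology of its fibre. Therefore $p_1$ has a relative Sullivan
model
\[ \mu:C\otimes\Lambda W\longrightarrow\Omega(Y), \]
in which $\Lambda W$ is the minimal model of the fibre
(\cite[Theorem~20.3]{Hal}). As the family is elliptic, $W$ is
finite-dimensional and lies in degrees at least two. Replacing each
generator $w$ by $w-s^*\mu(w)$, we may assume that $s^*\mu(W)=0$. The
ideal $(W)$ is then the kernel of $s^*\mu$, so it and its powers are
differential ideals. With $N=\dim Y$, the morphism $\mu$ factors for
degree reasons through
\[ E=(C\otimes\Lambda W)/(W)^{N+1}. \]
We filter $E$ by the powers of $(W)$.

Choose $\gamma_1:R\to C\otimes\Lambda W$ such that $\mu\gamma_1$ is
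homotopic to $g^*\rho$. The reduction of $\gamma_1$ modulo $(W)$ is
homotopic to $s^*g^*\rho=e^*\rho$. Lifting this homotopy, we may assume
that the reduction equals $e^*\rho$. Now put
\[ G=R\times_CE=R\oplus F^1E,\qquad
   \gamma=(\mathrm{id},\gamma_1):R\to G, \]
with $F^kG=F^kE$ for $k\geq1$ and structure morphism
$(\mathrm{id},e^*\rho)$.

We check the finiteness hypothesis of Lemma~\ref{lem:key}. For $k\geq1$
we have $\gr^kG=C\otimes\Lambda^kW$. By the nilpotence condition in the
definition of a Sullivan extension, this module has a finite filtration
whose quotients are shifts of $C$. Since $e$ is a fibre bundle over a
simply connected base, the Eilenberg--Moore theorem gives
\[ \Tor^R(C,\R)\cong H^*(e^{-1}(x_0)), \]
which is finite-dimensional. So the lemma applies. It yields an integer
$i_0$ which does not depend on $f$.

Let $K=\Omega(B')\otimes_CE$, filtered by the powers of $(W)$. This is
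an algebra over $G$, concentrated in finitely many nonnegative degrees.
The two maps $B'\to B\to M$ and $B'\to I\to M$ agree. Hence the
structure morphism $R\to G\to K$ factors through $f^*\rho$, and it is
$i$-full by Remark~\ref{rmk:full}(b). Since $F^1K$ lies in positive
degrees, derivations which are congruent modulo $F^1K$ have the same
leading term. Lemma~\ref{lem:key} now shows that
\[ R\stackrel{\gamma}{\longrightarrow}G\longrightarrow K \]
is $i$-full.

Finally, $B''=B'\times_IY$. Pulling back forms from $B'$ and from $Y$
defines a morphism $K\to\Omega(B'')$. Its composite with the last
morphism is the pullback of $\mu\gamma_1$ to $B''$, which is homotopic to
$(f'')^*\rho$. By Remark~\ref{rmk:full}(b) and~(c), $f''$ is $i$-full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a chain map which is surjective on $H_n$. It is obtained from
the inclusion of a point by adding finitely many links. By
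Remark~\ref{rmk:full}(a) and Proposition~\ref{prop:link}, it is $i$-full
for all large $i$. Now apply Lemma~\ref{lem:transfer} and
Proposition~\ref{prop:gottlieb}.
\end{proof}

\subsection{The case of even-dimensional spheres}

We prove Theorem~\ref{thm:radon}. Choose a chain map $f:B\to M$ for
which the kernel $\mathfrak a$ of $f^*:H^*(M)\to H^*(B)$ has the least
possible dimension. It suffices to show that $\mathfrak a=0$.

Let $(e,\pi)$ be one of the families and use the notation
of~\eqref{eq:link}. By the Leray--Hirsch theorem, $H^*(I)$ has a
homogeneous basis $c_1,\ldots,c_t$ over $H^*(M)$ which pulls back to a
basis of $H^*(B')$ over $H^*(B)$. In particular $H^*(B)\to H^*(B')$ is
injective. Restricting $f''$ to the copy $\{z'=z\}$ of $B'$, we see that
$\ker(f'')^*\subset\mathfrak a$. By minimality the two ideals are equal.

Suppose that $\mathfrak a\neq0$, and let $a$ be a nonzero homogeneous
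element of $\mathfrak a$ of least degree. This degree is positive. Write
\[ \pi^*\pi_!e^*a=\sum_l(e^*a_l)\,c_l,\qquad \deg a_l<\deg a. \]
Integrating the equation $(f'')^*a=0$ along the fibres of $B''\to B'$
shows that this class pulls back to zero on $B'$. Hence every $a_l$ lies
in $\mathfrak a$, and so vanishes. As the fibre of $\pi$ has nonzero
Euler characteristic, $\pi^*$ is injective. Thus $\pi_!e^*a=0$ for every
one of the families, contrary to the hypothesis. \qed

\subsection{The case of projective manifolds}

We prove Theorem~\ref{thm:proj}. A rationally chain connected complex
projective manifold is simply connected (see~\cite[Chapter~4]{Deb}).
There are countably many chain maps, and they are morphisms of
projective manifolds whose images cover $X$. By Baire's theorem, one of
them, $f:B\to X$, is surjective. Intersecting $B$ with
$\dim B-\dim X$ general hyperplanes gives a cycle which maps to a
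positive multiple of $[X]$. So Theorem~\ref{thm:main} applies. \qed

\subsection{The case of complete intersections}\label{sec:ci}

We prove Theorem~\ref{thm:sympl}. In this subsection $n$ is the complex
dimension of $X$, $r\geq2$ is its index and $h$ is the hyperplane class.
By the Lefschetz theorem, $X$ is simply connected and the class $A$ of a
line generates $H_2(X;\Z)$.

We first recall why $X$ is not rationally elliptic. The primitive part
of $H^n(X)$ has dimension $b\geq2$, because linear spaces and quadrics
are the only complete intersections with $b\leq1$. In the minimal model,
$h$ is the only generator of degree less than $n$, and there are $b$
closed generators of degree $n$ representing the primitive classes.
Their products with $h$ are exact, so there are at least $b$ generators
of degree $n+1$. The degrees of the even generators therefore add up to
at least $2+bn>2n$. For a rationally elliptic manifold this sum is at
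most the real dimension (\cite[Theorem~32.6]{FHT}).

Suppose now that all $J$-holomorphic spheres in the class $A$ are free.
Since $A$ has the least positive area, they are simple and do not
bubble. Their moduli space $Q$ is thus a closed oriented manifold. The
universal curve $\pi:I\to Q$ is an oriented $2$-sphere bundle, and
freeness makes the evaluation map $e:I\to X$ a submersion
(see~\cite{MS}). Each component of $Q$ gives an elliptic family.

Put $\Phi=e_!\pi^*\pi_!e^*$. The number $\int_X\Phi(a)\,a'$ is the
Gromov--Witten invariant of genus zero and class $A$ with insertions
$a,a',h$, so it is invariant under deformation~\cite[Chapter~7]{MS}. We
may therefore compute $\Phi$ with the lines on a general complete
intersection of the same multidegree. These form a smooth variety $Q_0$
of the expected dimension $n+r-3$, and they cover $X$ because
$r\geq2$ (see~\cite{DM}). We claim that
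\begin{equation}\label{eq:phi}
 \Phi(h^j)=\kappa_j\,h^{j-r+1},\qquad \kappa_j>0
 \qquad(r-1\leq j\leq n).
\end{equation}
Indeed, $\Phi(h^j)$ is invariant under monodromy, so it is a multiple of
a power of $h$. If $I_0\to Q_0$ is the universal line, then
\[ \kappa_j\deg X=\int_{I_0\times_{Q_0}I_0}h_1^{\,j}\,h_2^{\,n+r-1-j}, \]
where $h_1,h_2$ are the two pullbacks of $h$. They are nef, so every
component contributes nonnegatively. On a component whose lines cover
$X$, the integral is positive for $j=n$, since the lines through a
general point sweep out a variety of dimension $r-1$. By symmetry it is
positive for $j=r-1$. The Khovanskii--Teissier inequalities give
positivity for the intermediate values, which proves~\eqref{eq:phi}.

Return to $J$. Let $f:B\to X$ be a chain map with $f^*h^l\neq0$, where
$0\leq l<n$, and put $j=\min(l+r-1,n)$. Form $B''$ as
in~\eqref{eq:link}, using all components of $I$. The integral of
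$(f'')^*h^j$ along the fibres of $B''\to B$ is
\[ f^*\Phi(h^j)=\kappa_j\,f^*h^{j-r+1}\neq0. \]
Hence $h^j$ pulls back nontrivially to some component of $B''$, and
$j>l$. Starting from a point and repeating this step, we reach a chain
map with $f^*h^n\neq0$. Then $X$ is dominated by chains, so it is
rationally elliptic by Theorem~\ref{thm:main}. This is a
contradiction. \qed

\end{document}
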